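\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\BP}{BP(\mathcal{J}(\xi))}
\newcommand{\Sing}{\mathcal{S}(\xi)}

\begin{document}

\title{A short reconstruction of a plane curve singularity from its polars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The weighted cluster of base points of the polars of a reduced plane curve singularity determines the singular points of the curve and their multiplicities. This was proved by Casas-Alvero and made constructive by Alberich-Carrami\~nana and Gonz\'alez-Alonso. We give a short proof of the constructive theorem. The values of the curve are given by two closed formulas, one for free points and one for satellite points. Both come from comparing a power series with one of its partial derivatives.

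\emph{Mathematics Subject Classification:} 32S15, 32S50, 14B05.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a reduced singular germ of plane curve. Teissier \cite{Tei77} attached to it the polar invariants, which measure the contact of $\xi$ with the branches of a generic polar and depend only on the topology of $\xi$. By a theorem of Merle \cite{Mer77}, these numbers and the multiplicity determine the equisingularity class of an irreducible germ. For several branches more data are needed. The reconstruction theorems of Eggers \cite{Egg82} and Garc\'{\i}a Barroso \cite{GB00} supply them in the form of intersection numbers of the individual polar branches with $\xi$ or with its branches.

An invariant made from the polars alone is the weighted cluster $\BP$ of their base points. Casas-Alvero \cite[Theorem 8.6.4]{Cas00} proved that it determines the weighted cluster $\Sing$ of singular points of $\xi$. His argument, as described in \cite[Section 2.2]{AG}, follows the Newton polygons of a polar through successive blow-ups and does not construct $\Sing$. Alberich-Carrami\~nana and Gonz\'alez-Alonso \cite[Algorithm 4.9]{AG} then showed that $\Sing$ can be computed from $\BP$ by an explicit procedure which uses only order, proximity and weights. They first locate the rupture points of $\xi$ and then deduce the values of $\xi$ at the other singular points. Their proof rests on the decomposition theorem for polar curves \cite[Section 6.11]{Cas00}, on the theory of trunks of planar morphisms \cite{Cas07}, and on a study of the growth of invariant quotients along the dual graph.

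We prove the theorem of \cite{AG} without these three tools. We compute the values directly, so the rupture points need not be found first. At a free base point $p$, and at a satellite $q$ of $p$, the values are
\[
v_p(\xi)=\min\{m_p,\lceil n_pI_d\rceil\},\qquad
v_q(\xi)=\min\Big\{m_q,\frac{n_q}{n_p}\,v_p(\xi)\Big\}.
\]
Here $m$, $n$ and $I$ are obtained from $\BP$ by elementary recursions, and $d$ is an explicitly chosen dicritical point. Besides the basic properties of blow-ups, the proof uses only Puiseux's theorem and Bertini's theorem for a pencil.

Several ingredients come from earlier work, although we prove them here. The use of $m_p$, $n_p$ and $I_d$ is taken from \cite{AG}. So is the idea of fixing a value by rounding \cite[Proposition 4.6]{AG}, and our second formula condenses \cite[Theorem 3.14 and Proposition 4.7]{AG}. Comparing the monomials of a series with those of its derivative is the method of Kuo and Lu \cite{KL77} and of Kuo and Parusi\'nski \cite{KP00}. The same local splitting, with orders read from the jacobian $2$-form, is used by Cherik \cite{Che22} at general points of an exceptional divisor. What we add is the first formula. It shows that one polar branch, which can be recognized in the cluster, gives the only term lost in differentiating.

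Section~\ref{sec-prel} fixes notation and coordinates. Section~\ref{sec-values} proves the two formulas. Section~\ref{sec-rec} states the theorem and the algorithm and gives examples. It also contains a complement, not needed for the theorem, which derives the original procedure of \cite{AG} from the same computation.

\section{Preliminaries and translation of the problem to local coordinates}\label{sec-prel}

We recall standard material, for which we refer to \cite[Chapters 3, 4 and 7]{Cas00}, and then choose the coordinates used in the proof.

\subsection{Infinitely near points.}\label{ss-inf}

Let $O$ be a smooth point of a complex surface, with local ring $\mathcal O$. The points equal or infinitely near to $O$ are ordered by precedence, written $\leq$. The exceptional curve $E_p$ of the blow-up of $p$ is the first neighbourhood of $p$, and $q\to p$ means that $q$ is proximate to $p$. A point other than $O$ is \emph{free} or \emph{satellite} according as it is proximate to one or two points. We do not count $O$ as free. If $p$ is free, $p'$ always denotes the point to which it is proximate.

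For a nonzero $h\in\mathcal O$, or for the curve $h=0$, the multiplicity $e_p(h)$ is that of the strict transform at $p$. The value $v_p(h)$ is the multiplicity of the total transform at $p$, which is also the order of $h$ along $E_p$. One has
\begin{equation}\label{eq-val}
v_p(h)=e_p(h)+\sum_{p\to q}v_q(h).
\end{equation}
Put $n_O=1$, and $n_p=\sum_{p\to q}n_q$ for $p\ne O$. Thus $n_p$ is the value at $p$ of a smooth germ containing no point $q$ with $O<q\leq p$.

A \emph{curvette at $d$} is a branch $\gamma$ whose strict transform crosses $E_d$ smoothly and transversally at a free point. If $h=0$ misses that free point, then the intersection number $[h.\gamma]$ equals $v_d(h)$. In particular $e_O(\gamma)=n_d$. For $p\leq d$ we write $e_p(d)=e_p(\gamma)$. These numbers are given by the proximity equalities: $e_d(d)=1$, and $e_p(d)=\sum_{q\to p,\ q\leq d}e_q(d)$ for $p<d$.

Let $p$ be free. A \emph{satellite of $p$} is a satellite point whose last free predecessor is $p$. Let $\Sigma_p$ consist of $p$ and its satellites. Take any coordinates $(s,t)$ at $p$ in which $E_{p'}$ is $s=0$. For $\lambda\geq0$ and a series $H(s,t)$, possibly with fractional exponents in $s$, put
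\[
o_\lambda(H)=\min\{i+\lambda j : s^it^j\text{ occurs in }H\}.
\]
The satellites of $p$ are the origins of the charts reached by iterating the substitutions $(s,t)=(s_1t_1,t_1)$ and $(s,t)=(s_1,s_1t_1)$, beginning with the first. These substitutions are monomial and preserve the form $ds\wedge dt/(st)$. Hence, for $q\in\Sigma_p\cup\{p'\}$, this form has a simple pole along $E_q$, and
\[
v_q=a_q\,o_{\lambda_q},\qquad\text{where }(a_q,b_q)=(v_q(s),v_q(t)),\quad \lambda_q=b_q/a_q .
\]
The pair $(a_q,b_q)$ is $(1,0)$ at $p'$ and $(1,1)$ at $p$. At a satellite it is the sum of the pairs of the two points to which the satellite is proximate. Therefore $a_q=n_q/n_p$.

A point on a reduced curve $\xi$ is \emph{singular} if it is multiple, or satellite, or precedes a satellite point on $\xi$. So a free point $p$ on $\xi$ is non-singular exactly when the strict transform $\widetilde\xi_p$ is smooth and transverse to $E_{p'}$, that is, when $[\widetilde\xi_p.E_{p'}]=1$. The singular points form a cluster, meaning a finite set closed under taking predecessors. Weighted by the multiplicities, or equivalently by the values, it is denoted $\Sing$.

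\subsection{Base points of the polars.}\label{ss-bp}

From now on $\xi:f=0$ is reduced and singular. Its jacobian system $\mathcal J(\xi)$ is defined by the ideal $(f,f_x,f_y)$. Let $w_p$ be the least value at $p$ of an element of this ideal, and put
\[
\nu_p=w_p-\sum_{p\to q}w_q\ \geq 0,\qquad K=\{p:\nu_p>0\}.
\]
The weighted cluster of base points is $\BP=(K,\nu)$; see \cite[Section 7.2]{Cas00}, and \cite[Section 3]{AAB} for this description. A point $d\in K$ is \emph{dicritical} if $\nu_d>\sum_{q\to d}\nu_q$.

The chain rule along a general curvette at $p$ gives $v_p(f)\geq\min\{v_p(f_x),v_p(f_y)\}$. So the generator $f$ may be dropped, and $(K,\nu)$ is also the cluster of base points of the pencil of polars $f_y+cf_x=0$. We use Bertini's theorem for this pencil in the following form \cite[Section 7.2]{Cas00}.
\begin{quote}
Given finitely many points outside $K$, all but finitely many members of the pencil miss them and go \emph{sharply} through $(K,\nu)$: they are reduced, have multiplicity $\nu_p$ at each $p\in K$, and have no singular point outside $K$.
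\end{quote}
Each branch of such a member is a curvette at its last point $d$ in $K$, and we say that it \emph{belongs to} $d$. By the proximity equalities, the points $d$ which occur are exactly the dicritical ones.

\subsection{The data.}

Let $k_p$ be the order of $dx\wedge dy$ along $E_p$, so that $k_p=1+\sum_{p\to q}k_q$. For any point $p$ and any dicritical point $d$ we define
\[
m_p=w_p+k_p+1-n_p,\qquad I_d=\frac{w_d}{n_d}+1 .
\]
Equivalently, $m_O=\nu_O+1$ and
\[
m_p=\nu_p+1+m_{p'}\quad(p\text{ free}),\qquad m_p=\nu_p+\sum_{p\to q}m_q\quad(p\text{ satellite}),
\]
which are the recursions of \cite[Lemma 2.9]{AG}. The numbers $n_p$, $m_p$, $e_p(d)$ and $I_d$ are all computed from $\nu$ and the proximity relations.

\subsection{The coordinates.}\label{ss-coord}

Replacing the coordinate $x$ by $x-cy$ replaces $f_y$ by $f_y+cf_x$. Apply Bertini's theorem, avoiding the first point outside $K$ on each branch of $\xi$. For general $c$ we obtain coordinates, fixed from now on, such that:
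\begin{itemize}
\item the polar $\zeta:f_y=0$ goes sharply through $(K,\nu)$;
\item every point common to $\xi$ and $\zeta$ is in $K$;
\item apart from $O$, the curve $x=0$ contains no point of $K$ and no point of $\xi$.
\end{itemize}

Let $p$ be a free point in $K$ or on $\xi$. Near $p$, the function $x$ vanishes only on $E_{p'}$, with order $n_{p'}=n_p$. Extracting a root of a unit, we find an equation $s$ of $E_{p'}$ with
\[
x=s^{n_p}.
\]
Complete it to coordinates $(s,t)$ at $p$ such that $t=0$ is tangent neither to $\widetilde\xi_p$ nor to $\widetilde\zeta_p$. Let $F(s,t)$ be the pull-back of $f$. Computing $dx\wedge df$ in both systems of coordinates gives
\begin{equation}\label{eq-form}
f_y\,dx\wedge dy=n_p\,x\cdot tF_t\cdot\frac{ds\wedge dt}{st}.
\end{equation}
Near $p$ the form $dx\wedge dy$ vanishes only on $s=0$. Hence $F_t$ is a power of $s$ times an equation of $\widetilde\zeta_p$.

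\section{Reading the values from a partial derivative}\label{sec-values}

We first see where the singular points can lie, and then compute the values there.

\subsection{Two classical facts}

The first fact contains \cite[Lemma 8.6.3]{Cas00}. The second says that the numbers $I_d$ are polar invariants. It is \cite[Lemma 4.3]{AG} and goes back to Teissier \cite{Tei77}; see also \cite[Section 2]{GLP}.

\begin{lem}\label{lem-sing}
A free point $p$ on $\xi$ is singular if and only if $p\in K$.
\end{lem}

\begin{proof}
Write $F=s^{v_{p'}(\xi)}G$. Then $G(0,t)$ has order $\ell=[\widetilde\xi_p.E_{p'}]\geq1$, so $G_t(0,t)$ has order $\ell-1$. In particular $s$ does not divide $G_t$, which is therefore an equation of $\widetilde\zeta_p$. Thus $\ell\geq2$ if and only if $p$ lies on $\zeta$. For a point on $\xi$, this is equivalent to $p\in K$.
\end{proof}

\begin{lem}\label{lem-inv}
If a branch $\gamma$ of $\zeta$ belongs to $d\neq O$, then $[f.\gamma]=n_dI_d$.
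\end{lem}

\begin{proof}
A general $h=f_y+cf_x$ has value $w_d$ at $d$ and misses the point of $\gamma$ following $d$. Since $f_y$ vanishes on $\gamma$, we get $[f_x.\gamma]=[h.\gamma]=w_d$. Also $[x.\gamma]=n_d$. On $\gamma$ we have $df=f_x\,dx$, so $[f.\gamma]=w_d+n_d$.
\end{proof}

\subsection{The two formulas}\label{ss-formulas}

Fix a free point $p\in K$, take the coordinates of Section~\ref{ss-coord}, and split
\begin{equation}\label{eq-split}
F(s,t)=F(s,0)+R(s,t).
\end{equation}
The two summands have no monomial in common. The first has order $v_p(\xi)$, because $t=0$ is not tangent to $F=0$. The second has exactly the same monomials as $tF_t$.

\begin{pro}\label{pro-sat}
For every $q\in\Sigma_p\cup\{p'\}$ we have $v_q(R)=m_q$ and
\[
v_q(\xi)=\min\Big\{m_q,\frac{n_q}{n_p}\,v_p(\xi)\Big\}.
\]
In particular $v_p(\xi)\leq m_p$.
\end{pro}

\begin{proof}
Every point $r\leq q$ is in $K$ or is satellite, and $\zeta$ has no satellite point outside $K$. So $e_r(\zeta)=\nu_r$ for all $r\leq q$, and hence $v_q(f_y)=w_q$. Taking orders along $E_q$ in \eqref{eq-form} gives
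\[
w_q+k_q=n_q+v_q(tF_t)-1 .
\]
Since $v_q$ is a monomial valuation, $v_q(R)=v_q(tF_t)=m_q$. For the same reason, \eqref{eq-split} gives $v_q(F)=\min\{a_qv_p(\xi),m_q\}$.
\end{proof}

It remains to find the order of $F(s,0)$. By Puiseux's theorem,
\begin{equation}\label{eq-puiseux}
F_t=(\text{unit})\cdot s^{\kappa}\prod_i\big(t-\tau_i(s)\big),
\end{equation}
where the $\tau_i$ are the Puiseux series of the branches of $\widetilde\zeta_p$. These come from the branches of $\zeta$ belonging to the dicritical points $d\geq p$. There is at least one, as $p$ lies on $\zeta$. Suppose that $\tau_i$ comes from a branch belonging to $d$. On that branch $s$ has order $n_d/n_p$, since $x=s^{n_p}$, and $t$ has order $e_p(d)$, since $t=0$ is not tangent to it. With Lemma~\ref{lem-inv}, we obtain the following orders in $s$:
\begin{equation}\label{eq-orders}
\sigma_i:=\ord\tau_i=n_p\,\frac{e_p(d)}{n_d}\in(0,1],\qquad \ord F(s,\tau_i(s))=n_pI_d .
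\end{equation}

\begin{pro}\label{pro-free}
Among the dicritical points $d\geq p$, choose any one for which $e_p(d)/n_d$ is largest. Then
\[
v_p(\xi)=\min\{m_p,\lceil n_pI_d\rceil\}.
\]
\end{pro}

\begin{proof}
Let $\tau$ be one of the $\tau_i$ coming from a branch belonging to $d$. Its order $\sigma$ is the largest of the $\sigma_i$, so $o_\sigma(t-\tau_i)=\sigma_i=o_1(t-\tau_i)$ for all $i$. By \eqref{eq-puiseux} and Proposition~\ref{pro-sat}, $o_\sigma(F_t)=o_1(F_t)=m_p-1$. Therefore
\[
\ord R(s,\tau(s))\geq o_\sigma(R)=\sigma+o_\sigma(F_t)>m_p-1 .
\]
Now put $t=\tau(s)$ in \eqref{eq-split}. The left-hand side has order $n_pI_d$. If $v_p(\xi)\leq m_p-1$, then $F(s,0)$ has smaller order than $R(s,\tau(s))$, and so $n_pI_d=v_p(\xi)$. Otherwise $v_p(\xi)=m_p$. Then both summands have order greater than $m_p-1$, and so $\lceil n_pI_d\rceil\geq m_p$. The formula holds in both cases.
\end{proof}

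\section{Recovering the singularity from the cluster}\label{sec-rec}

\subsection{The theorem and the algorithm}

Let $K^+$ be the union of $K$ and of the sets $\Sigma_p$ for all free $p\in K$.

\begin{thm}\label{thm-main}
Let $\xi$ be a reduced singular germ of plane curve, and let $\BP=(K,\nu)$. The values of $\xi$ on $K^+$ are as follows.
\begin{enumerate}
\item[(a)] $v_O(\xi)=\nu_O+1$.
\item[(b)] If $p\in K$ is free, then $v_p(\xi)=\min\{m_p,\lceil n_pI_d\rceil\}$, where $d$ maximizes $e_p(d)/n_d$ among the dicritical points $d\geq p$.
\item[(c)] If $q$ is a satellite of a free point $p\in K$, then $v_q(\xi)=\min\{m_q,\,n_qv_p(\xi)/n_p\}$.
\end{enumerate}
The singular points of $\xi$ are exactly the points $q\in K^+$ at which the multiplicity $e_q(\xi)=v_q(\xi)-\sum_{q\to r}v_r(\xi)$ is positive.
\end{thm}

\begin{proof}
The smaller of the orders of $f_x$ and $f_y$ is $e_O(\xi)-1$, which gives (a). Parts (b) and (c) are Propositions~\ref{pro-free} and~\ref{pro-sat}. By Lemma~\ref{lem-sing}, the free singular points are the free points of $K$ lying on $\xi$. A satellite point on $\xi$ is singular, and so is its last free predecessor. Hence every such point is in $K^+$.
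\end{proof}

\begin{alg}\label{alg}
The input is $\BP=(K,\nu)$. The output is $\Sing$, with its values and multiplicities.
\begin{enumerate}
\item Accept $O$, with value and multiplicity $\nu_O+1$.
\item Whenever a point has been accepted, examine the free points of $K$ and the satellite points (at most two) in its first neighbourhood. Compute their values by \textup{(b)} or \textup{(c)}, and their multiplicities by \eqref{eq-val}. Accept those of positive multiplicity.
\item When no point is left to examine, return the accepted points.
\end{enumerate}
\end{alg}

Each step uses only $(K,\nu)$ and the values at points already accepted. Since $\Sing$ is finite and closed under taking predecessors, Theorem~\ref{thm-main} shows that the algorithm stops and returns $\Sing$.

\begin{cor}[{\cite[Theorem 8.6.4]{Cas00}}]
Let $\xi_1$ and $\xi_2$ be reduced singular germs. If $BP(\mathcal J(\xi_1))=BP(\mathcal J(\xi_2))$, then $\mathcal S(\xi_1)=\mathcal S(\xi_2)$. If the two clusters of base points are similar, then $\xi_1$ and $\xi_2$ are equisingular.
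\end{cor}

\begin{proof}
The first claim is immediate. A similarity is a bijection $K_1\to K_2$ preserving order, proximity and weights. Matching the satellites of corresponding free points by their pairs $(a_q,b_q)$ extends it to a bijection $K_1^+\to K_2^+$ with the same properties. This preserves every number in Theorem~\ref{thm-main}, so it restricts to an equisingularity.
\end{proof}

\begin{cor}[{\cite[Corollary 4.11]{AG}}]
Let $g_1=0$ and $g_2=0$ be any smooth germs with different tangents. Then $\Sing$ can be computed from the two polars $\partial(f,g_i)/\partial(x,y)=0$.
\end{cor}

\begin{proof}
The jacobian matrix of $(g_1,g_2)$ is invertible, so the two determinants generate the ideal $(f_x,f_y)$. The pencil they span therefore has cluster of base points $(K,\nu)$. Compute it, for instance as in \cite{AAB}, and apply Algorithm~\ref{alg}.
\end{proof}

A \emph{rupture point} of $\xi$ is a point with at least two free points of $\xi$ in its first neighbourhood, or a satellite point with at least one. These points are singular, and they too can be read from the output. Indeed, by the proximity equality, the number of non-singular points of $\xi$ in the first neighbourhood of $q\in\Sing$ is $e_q(\xi)-\sum_{r\in\Sing,\ r\to q}e_r(\xi)$, and they are all free. We have thus recovered everything that \cite[Algorithm 4.9]{AG} computes.

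\subsection{A complement: rupture points and dicritical points}

The procedure of \cite{AG} finds the rupture points by attaching one to each dicritical point. We show that this also follows from \eqref{eq-split}. In the notation of Section~\ref{ss-formulas}, $q\mapsto\lambda_q$ is the Stern--Brocot enumeration of $\mathbb Q\cap(0,1]$ by $\Sigma_p$, and
\[
n_p\,m_q/n_q=o_{\lambda_q}(R).
\]
The function $\lambda\mapsto o_\lambda(R)$ is continuous and piecewise linear with integer coefficients. It is strictly increasing, because $t$ divides $R$.

\begin{pro}[{cf.\ \cite[Section 4.1]{AG}}]\label{pro-rupt}
Let $d\ne O$ be dicritical.
\begin{enumerate}
\item A free point $p\leq d$ lies on $\xi$ if and only if $m_{p'}/n_{p'}<I_d$. Such points exist; let $p_d$ be the last one.
\item There is a unique $q_d\in\Sigma_{p_d}$ with $m_{q_d}/n_{q_d}=I_d$.
\end{enumerate}
The points $q_d$ are exactly the rupture points other than $O$. The point $O$ is a rupture point if and only if it is dicritical.
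\end{pro}

\begin{proof}
Write $F=s^{v_{p'}(\xi)}G$ and use \eqref{eq-orders}. If $p$ is not on $\xi$, then $G$ is a unit and $n_pI_d=v_{p'}(\xi)\leq m_{p'}$. If $p$ is on $\xi$, then both $n_pI_d$ and $v_p(\xi)$ exceed $v_{p'}(\xi)$, and Proposition~\ref{pro-sat} forces $v_{p'}(\xi)=m_{p'}$. The inequality in (1) holds when $p'=O$, because the recursions give $w_d>\nu_On_d$. This proves (1).

Let $p\in K$ be free, $q\in\Sigma_p$ and $\lambda=\lambda_q$. Let the polynomial $P_q(z)$ be the coefficient of $s^{o_\lambda(F)}$ in $F(s,zs^\lambda)$. The function $t^{a_q}/s^{b_q}$ is a coordinate on $E_q$, and the free points are those where it is finite and, if $q\neq p$, nonzero. The free point with coordinate $z^{a_q}$ lies on $\xi$ if and only if $P_q(z)=0$. Taking $\lambda=\sigma_i$, we get:
\begin{itemize}
\item[(A)] The first free point after $p$ on the branch of $\tau_i$ is off $\xi$ if and only if $\ord F(s,\tau_i)=o_{\sigma_i}(F)$.
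\end{itemize}
Since $a_q\geq2$ exactly when $q$ is satellite, $q$ is a rupture point if and only if $P_q$ has two distinct roots. This happens if and only if $P_q$ is non-constant and some root of $P_q'$ is not a root of $P_q$. By \eqref{eq-split}, $P_q$ is non-constant exactly when $v_q(\xi)=m_q$. In that case $P_q'$ is the leading coefficient of $F_t(s,zs^\lambda)$. By \eqref{eq-puiseux}, its roots are then the coefficients of $s^\lambda$ in those $\tau_i$ with $\sigma_i\geq\lambda$. Hence:
\begin{itemize}
\item[(B)] The point $q$ is a rupture point if and only if $v_q(\xi)=m_q$ and some $\tau_i$ satisfies $\sigma_i\geq\lambda$ and $\ord F(s,\tau_i)=o_\lambda(F)$.
\end{itemize}

Given $d$, take $p=p_d$ and a series $\tau_i$ coming from a branch belonging to $d$. By the definition of $p_d$ and the choice of $\zeta$, the next free point of this branch is off $\xi$. So (1) and (A) give
\[
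o_0(R)=m_{p'}<n_pI_d=\min\{v_p(\xi),o_{\sigma_i}(R)\}.
\]
Therefore $o_\lambda(R)=n_pI_d$ has a unique solution $\lambda$, which is rational and lies in $(0,\sigma_i]$. This proves (2). Since $n_pI_d\leq v_p(\xi)$, we also have $o_\lambda(F)=o_\lambda(R)=n_pI_d$, and $q_d$ is a rupture point by (B).

Conversely, a rupture point $q\neq O$ lies in $\Sigma_p$ for some free $p\in K$ on $\xi$. Take $\tau_i$ as in (B), and let $d$ be its dicritical point. Then $I_d=m_q/n_q$. Both inequalities in $\ord F(s,\tau_i)\geq o_{\sigma_i}(F)\geq o_{\lambda_q}(F)$ are equalities, so $p=p_d$ by (A). Thus $q=q_d$.

Finally, $O$ is dicritical if and only if the polars have a variable tangent, that is, if and only if the two partial derivatives of the initial form of $f$ are linearly independent. This means that $\xi$ has at least two tangents.
\end{proof}

\begin{rmk}
Part 1 of \cite[Algorithm 4.9]{AG} finds $p_d$ by the test in (1). It then moves to the next satellite with smaller or larger $\lambda_q$ according as $m_q/n_q$ is above or below $I_d$. As $m_q/n_q$ increases strictly with $\lambda_q$, this is the Stern--Brocot search for $\lambda_{q_d}$, so it ends at $q_d$.

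The rules of Part 2 follow as well. We saw above that $v_r(\xi)=m_r$ if $r$ is a rupture point or immediately precedes a free singular point. Any other singular point different from $O$ lies in a set $\Sigma_p$ which contains a satellite point of $\xi$, and hence a rupture point. Let $q$ be the rupture point in $\Sigma_p$ with largest $\lambda_q$. A corner of $\lambda\mapsto o_\lambda(F)$ in $(0,1)$ gives a polynomial $P_r$ with a nonzero root, and so a rupture point. Thus this function is linear on $[\lambda_q,1]$, and
\[
v_p(\xi)=n_pm_q/n_q+(1-\lambda_q)\deg P_p .
\]
If $p$ is not a rupture point and does not immediately precede a free singular point, then $\deg P_p\leq1$, so $v_p(\xi)=\lceil n_pm_q/n_q\rceil$. Moreover $v_p(\xi)=m_p$ whenever $\deg P_p>0$. By Theorem~\ref{thm-main}(c), a satellite $r$ of $p$ therefore has value $n_rv_p(\xi)/n_p$ if $\lambda_r>\lambda_q$ and $v_p(\xi)=n_pm_q/n_q$, and value $m_r$ otherwise.
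\end{rmk}

\subsection{Examples}

In each example, $p_i$ lies in the $i$-th neighbourhood of $O$.

\begin{exam}
Consider Pham's curves $y^3-x^{11}+\alpha x^8y=0$, also treated in \cite[Section 4.4]{AG}. The cluster begins with $O$ and three free points $p_1,p_2,p_3$, all of weight $2$. For $\alpha=0$ one more free point of weight $2$ follows. For $\alpha\neq0$ there follow two chains, each of two free points of weight $1$. In both cases every dicritical point has $I_d=11$.

At $O,p_1,p_2,p_3$ we have $m=3,6,9,12$. So the values are $3,6,9,11$ and the multiplicities are $3,3,3,2$. The next free base points have value $11$ and are rejected. The algorithm examines five satellites of $p_3$:
\[
\begin{array}{c|ccccc}
(a_q,b_q)&(2,1)&(3,1)&(3,2)&(5,3)&(4,3)\\ \hline
m_q&21&30&33&54&45\\
v_q(\xi)=\min\{m_q,11a_q\}&21&30&33&54&44\\
e_q(\xi)&1&0&1&0&0
\end{array}
\]
It returns the multiplicities $3,3,3,2,1,1$ of a branch with characteristic exponent $11/3$.
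\end{exam}

\begin{exam}
The rounding is needed for $y(y^2-x^3)=0$. The cluster is a chain $O,p_1,p_2,p_3$ with weights $2,1,1,1$, in which only $p_2$ is satellite. The only dicritical point is $p_3$, with $I_{p_3}=9/2$. We find $m=3,5,9,11$ and $v_{p_1}(\xi)=\min\{5,\lceil9/2\rceil\}=5$. The output is $O,p_1,p_2$, with multiplicities $3,2,1$.
\end{exam}

\begin{exam}
The choice of $d$ matters for $(y^2-x^3)^2-x^5y=0$. The cluster is a chain $O,p_1,\dots,p_4$ with weights $3,2,1,1,1$, in which only $p_2$ is satellite, and $m=4,7,12,14,16$. The dicritical points are $p_1$ and $p_4$, with $I_{p_1}=6$ and $I_{p_4}=13/2$. At $p_1$ the ratios $e_{p_1}(d)/n_d$ are $1$ and $1/2$. So we must take $d=p_1$, which gives $v_{p_1}(\xi)=6$; the other choice would give $7$. The values along the chain are $4,6,12,13,13$, and the first satellite of $p_3$ has value $26$. The output has multiplicities $4,2,2,1,1$.
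\end{exam}

\end{document}
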